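\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\mathbb{S}^{n}}
\newcommand{\snm}{\mathbb{S}^{n-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spherical slices and volumes of cones]
{Integrals over hyperplane sections of the sphere and volumes of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rubin's theorems on integrals over the sections of
the unit sphere by hyperplanes through a fixed point of the closed ball.
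These theorems reduce complete sections to the Funk transform and truncated
sections to the Radon transform, and so provide the kernel and inversion
formulas. We show that, up to explicit factors, all these integrals compute
the volume of the same star-shaped set. The argument applies directly to
Lebesgue integrable functions, one section at a time, and involves no
passage to the limit.
\end{abstract}

\maketitle

\section{Introduction}

Funk \cite{Fu} recovered an even function on the sphere from its integrals
over great circles. In spherical tomography one also meets sections by
planes whose common point is not the center of the sphere \cite{GRS}. Rubin
\cite{Ru18} reduced the corresponding operators to the classical Funk and
Radon transforms, in all dimensions and for Lebesgue integrable functions.
Here we derive his results from the formula for the volume of a cone.

\medskip
\noindent{\bf The Problem, Earlier Proofs, and the Present Approach.}
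\medskip

Let $\sn$ be the unit sphere in $\R^{n+1}$, $n\ge2$. Fix $A=(0,\dots,0,a)$
with $-1<a\le1$, and put
\[
\gamma(\xi)=\{\eta\in\sn:\ \xi\cdot(\eta-A)=0\},\qquad
\sn_a=\{\eta\in\sn:\ \eta_{n+1}<a\}.
\]
The complete and the truncated slice transforms are
\[
(\cF_af)(\xi)=\int_{\gamma(\xi)}f\,dS,\qquad
(\cS_af)(\xi)=\int_{\gamma(\xi)\cap\sn_a}f\,dS,\qquad \xi\in\sn .
\]
The main results of \cite{Ru18} are the factorizations
\begin{equation}\label{main}
\cF_a=\cN_a\cF\cM_a\quad(|a|<1),\qquad
\cS_a=\cV_aR\,\cU_a\quad(-1<a\le1),
\end{equation}
together with the description of the kernel of $\cF_a$ and the inversion
formulas that come from them. Here $\cF$ and $R$ are the Funk and Radon
transforms, and the other four operators are explicit weighted changes of
variables.

The case $a=1$ goes back to Abouelaz and Daher \cite{AD} and Helgason
\cite[p.~145]{H}; see also \cite[Section 7.2]{Ru15} and \cite{Ru21}. Salman
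\cite{Sa16,Sa17} inverted $\cS_a$ on differentiable functions with compact
support. The first factorization in \eqref{main} was found by Quellmalz
\cite{Q} for $n=2$, and has several proofs in higher dimensions. Quellmalz
\cite{Q1} computes the Jacobian matrix of a M\"obius map and pulls back the
volume form of a slice. Agranovsky and Rubin \cite{AR} smooth the slice with
a bump function and take a limit. Agranovsky \cite{Ag} identifies the
pulled-back measure by its invariance under a group of automorphisms of the
ball. The last two papers allow planes of any dimension. These three proofs
are written for continuous functions. They do not treat the second
factorization, in which the change of variables is not conformal if $|a|<1$.
In \cite{Ru18} both identities are obtained as limits of identities for
analytic families of fractional integrals. This requires limit theorems for
Riesz potentials with varying density, then an approximation argument to
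reach integrable functions, and a separate computation for $a=1$.

We attach to $f$ a single homogeneous function $H_f$ on
$\R^{n+1}\setminus\{0\}$, given by
\begin{equation}\label{H}
H_f\big(t(\eta-A)\big)=\frac{t^{-n}f(\eta)}{1-A\cdot\eta},
\qquad \eta\in\sn\setminus\{A\},\quad t>0.
\end{equation}
Up to constants, $\cM_af$ and $\cU_af$ turn out to be its restrictions to an
ellipsoid and to a hyperplane. For $f\ge0$, each side of each identity in
\eqref{main} is a way to compute the volume of $\{H_f>1\}\cap\xi^\perp$.
Thus one lemma yields both factorizations, with $a=1$ included. Neither the
M\"obius map nor the projection has to be differentiated, and no limits,
invariant measures, or density arguments are needed.

The ingredients are classical. The view of the Funk and Radon transforms as
two realizations of one transform of homogeneous functions belongs to
Gelfand, Gindikin, and Graev \cite{GGG}. The expression of the Funk transform
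through sections of star bodies, and its behavior under linear maps
(Lemma~\ref{linear}), are standard in Lutwak's theory of intersection bodies
\cite{Lu}, \cite[Section 8.1]{Ga}. Transferring Radon-type transforms by
central projection is a known device; see Kurusa \cite{Ku94,Ku22} and
Palamodov's factorable mappings \cite[Section 3.1]{P}. Our contribution is
the resulting proof, based on the weight in \eqref{H}.

Section 2 contains the cone formula and two consequences of it. Section 3
proves Theorems 3.4, 3.6, and 3.7 of \cite{Ru18}, which concern $\cF_a$.
Section 4 proves Theorems 4.12--4.14, which concern $\cS_a$. The numbers
refer to the arXiv version.

\section{Preliminaries}

\subsection{Notation}
We write $z=(z',z_{n+1})\in\R^{n+1}$ and $e=(0,\dots,0,1)$, and identify
$\R^n$ with $e^\perp$. Surface measure in any dimension is denoted by $dS$,
and $\sigma_{n-1}$ is the area of $\snm$. The slice $\gamma(\xi)$ is a sphere
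with center $c$ and radius $r$, where
\[
c=(A\cdot\xi)\,\xi,\qquad r=r(\xi)=\sqrt{1-a^2\xi_{n+1}^2}.
\]
A function $H$ is homogeneous of degree $-m$ if $H(tz)=t^{-m}H(z)$ for all
$t>0$ and $z\neq0$.

All functions are Borel measurable. Identities between integrals are proved
for nonnegative functions, with the value $+\infty$ allowed. For an arbitrary
function, the two sides then converge absolutely at the same time, and in
that case they agree by linearity.

\subsection{The Funk and Radon Transforms}
These are defined by
\[
(\cF g)(\xi)=\frac1{\sigma_{n-1}}\int_{\sn\cap\xi^\perp}g\,dS,\qquad
(Rg)(\theta,t)=\int_{\{x\in\R^n:\ x\cdot\theta=t\}}g\,dS,
\]
where $\xi\in\sn$, $\theta\in\snm$, $t\in\R$. As in \cite{Ru18}, we take the
following standard facts from \cite[Section 5.1 and Chapter 4]{Ru15}.

\begin{itemize}
\item[(F)] If $g\in L^1(\sn)$, then $\cF g$ converges absolutely almost
everywhere. The operator $\cF$ is bounded on $L^1(\sn)$, and its kernel is
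the space of odd functions.
\item[(R)] If $g\in L^p(\R^n)$, $1\le p<n/(n-1)$, then $Rg$ converges
absolutely almost everywhere and determines $g$.
\end{itemize}

We write $\cF^{-1}$ for the inverse of $\cF$ on even functions and $R^{-1}$
for the inverse of $R$ on $L^p(\R^n)$. Explicit expressions are given in
\cite[Theorem 5.40 and Section 4.8]{Ru15}. Facts (F) and (R) serve only for
finiteness, uniqueness, and inversion. The identities \eqref{main} do not
depend on them.

\subsection{Volumes of Cones}

\begin{lemma}\label{cone}
Let $E$ be a Euclidean space of dimension $m\ge2$, and let $H\ge0$ be
homogeneous of degree $-m$ on $E\setminus\{0\}$. Let
$\Sigma\subset E\setminus\{0\}$ be a smooth hypersurface whose tangent plane
at $z$ lies at distance $\delta(z)>0$ from the origin. Suppose that $\Sigma$
meets each ray from the origin at most once, and meets every such ray on
which $H\ne0$. Then
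\begin{equation}\label{conef}
\int_\Sigma H(z)\,\delta(z)\,dS(z)=m\vol_m\{H>1\}.
\end{equation}
In particular, the left side does not depend on $\Sigma$.
\end{lemma}

\begin{proof}
The set $\{H>1\}$ consists of the points $tz$ with $z\in\Sigma$ and
$0<t<H(z)^{1/m}$, each represented once. In the coordinates $(t,z)$ the
volume element is the base $t^{m-1}dS(z)$ times the height $\delta(z)\,dt$.
Now integrate in $t$.
\end{proof}

Let $H\ge0$ be homogeneous of degree $-n$ on $\R^{n+1}\setminus\{0\}$, and
let $\cF H$ denote the Funk transform of its restriction to $\sn$. Taking
$E=\xi^\perp$ and $\Sigma=\sn\cap\xi^\perp$, so that $\delta=1$, we get
\begin{equation}\label{section}
\sigma_{n-1}(\cF H)(\xi)=n\vol_n\big(\{H>1\}\cap\xi^\perp\big).
\end{equation}

\begin{lemma}\label{linear}
For such $H$ and any positive definite symmetric matrix $L$,
\[
(\cF H)(\xi)=\frac{\det L}{|L\xi|}\,\big(\cF(H\circ L)\big)(\zeta),
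\qquad \zeta=\frac{L\xi}{|L\xi|}.
\]
\end{lemma}

\begin{proof}
Since $\xi\cdot Ly=|L\xi|\,(\zeta\cdot y)$, the map $L$ takes $\zeta^\perp$
onto $\xi^\perp$ and multiplies heights above $\zeta^\perp$ by $|L\xi|$. It
multiplies $(n+1)$-volumes by $\det L$, and hence $n$-volumes in
$\zeta^\perp$ by $\det L/|L\xi|$. As $\{H>1\}=L\{H\circ L>1\}$, the claim
follows from \eqref{section}.
\end{proof}

\subsection{Slice Integrals as Volumes}
A ray from $A$ meets $\sn\setminus\{A\}$ at most once, and
$1-A\cdot\eta>0$ on this set. Hence \eqref{H} defines $H_f$ unambiguously.
If $a=1$, the half-space $z_{n+1}\ge0$ is not covered, and we set $H_f=0$
there.

\begin{lemma}\label{key}
For $-1<a\le1$ and every $\xi\in\sn$,
\begin{equation}\label{slice}
(\cF_af)(\xi)=\sigma_{n-1}\,r\,(\cF H_f)(\xi).
\end{equation}
Moreover,
\begin{equation}\label{norm}
\int_{\sn}|H_f|\,dS=\int_{\sn}\frac{|f(\eta)|}{|\eta-A|}\,dS(\eta).
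\end{equation}
\end{lemma}

\begin{proof}
If $r=0$, then $a=1$, $\xi=\pm e$, and both sides of \eqref{slice} vanish.
Otherwise take $E=\xi^\perp$ and $\Sigma=(\gamma(\xi)-A)\setminus\{0\}$. The
unit normal to $\Sigma$ in $E$ at $z=\eta-A$ is $(\eta-c)/r$. Since
$z\cdot c=0$,
\[
\delta(z)=\frac{z\cdot(\eta-c)}r=\frac{(\eta-A)\cdot\eta}r
=\frac{1-A\cdot\eta}r .
\]
Thus $H_f(z)\,\delta(z)=f(\eta)/r$, and \eqref{conef} with \eqref{section}
gives \eqref{slice}.

For \eqref{norm}, apply Lemma \ref{cone} to $|H_f(z)|/|z|$ in $E=\R^{n+1}$.
Compare $\Sigma=\sn$, where $\delta=1$, with
$\Sigma=(\sn-A)\setminus\{0\}$, where $\delta=1-A\cdot\eta$.
\end{proof}

By (F), if the integrals in \eqref{norm} are finite, then $\cF_af$ converges
absolutely almost everywhere. For the same reason, changing $f$ on a null set
changes $\cF_af$ only on a null set, so working with Borel representatives
costs no generality.

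\section{Complete Slices via the Funk Transform}

In this section $|a|<1$. Put $b=\sqrt{1-a^2}$ and $Lz=(z',bz_{n+1})$, so
that $\det L=b$ and $|L\xi|=r$. In Cartesian coordinates, the two changes of
variables of \cite{Q,Ru18} are
\[
\mu^{-1}(y)=\frac{(by',\ y_{n+1}+a)}{1+ay_{n+1}},\qquad
\nu(\xi)=\frac{L\xi}{|L\xi|}.
\]
Both are diffeomorphisms of $\sn$. To invert them, replace $a$ by $-a$ in the
first and $L$ by $L^{-1}$ in the second. Therefore the operators
\[
(\cM_af)(y)=\frac{f(\mu^{-1}(y))}{(1+ay_{n+1})^{n-1}},\qquad
(\cN_a\Phi)(\xi)=\sigma_{n-1}b^{n-1}\,\Phi(\nu(\xi))
\]
are automorphisms of $L^1(\sn)$ and of $C(\sn)$.

\begin{theorem}\label{thF}
Let $|a|<1$. The equality
\[
(\cF_af)(\xi)=(\cN_a\cF\cM_af)(\xi)
\]
holds for every $\xi\in\sn$ if $f$ is nonnegative or bounded. If
$f\in L^1(\sn)$, it holds for almost every $\xi$, with absolutely convergent
integrals.
\end{theorem}

\begin{proof}
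Let $y\in\sn$, $\eta=\mu^{-1}(y)$, and $q=1+ay_{n+1}$. The definition of
$\mu^{-1}$ gives
\begin{equation}\label{two}
\eta-A=\frac bq\,Ly,\qquad 1-A\cdot\eta=\frac{b^2}q .
\end{equation}
Hence \eqref{H}, with $t=q/b$, reads
\begin{equation}\label{HM}
H_f(Ly)=b^{n-2}q^{1-n}f(\eta)=b^{n-2}(\cM_af)(y).
\end{equation}
By Lemmas \ref{key} and \ref{linear},
\begin{align*}
(\cF_af)(\xi)&=\sigma_{n-1}\,r\cdot\frac br\,
\big(\cF(H_f\circ L)\big)(\nu(\xi))\\
&=\sigma_{n-1}b^{n-1}(\cF\cM_af)(\nu(\xi)).
\end{align*}
For $f\in L^1(\sn)$ the integrals in \eqref{norm} are finite, which gives
absolute convergence almost everywhere.
\end{proof}

Let $\eta_*$ be the other endpoint of the chord from $\eta\in\sn$ through
$A$. For $X=L^1(\sn)$ or $X=C(\sn)$, define
\[
X_\pm=\{f\in X:\ f(\eta_*)=\pm\rho(\eta)f(\eta)\},\qquad
\rho(\eta)=\left(\frac{|\eta-A|^2}{1-a^2}\right)^{n-1},
\]
the equality being understood almost everywhere in the case of $L^1$.

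\begin{theorem}\label{thK}
Let $|a|<1$. Then $X=X_+\oplus X_-$, and the kernel of $\cF_a$ in $X$ is
$X_-$. Thus $\cF_a$ is injective on $X_+$ and on no larger subspace. Every
$f\in X_+$ is given by
\[
f=\cM_a^{-1}\cF^{-1}\cN_a^{-1}\cF_af,
\]
where
\begin{align*}
(\cM_a^{-1}g)(\eta)&=\left(\frac{b^2}{1-a\eta_{n+1}}\right)^{n-1}
g\left(\frac{(b\eta',\ \eta_{n+1}-a)}{1-a\eta_{n+1}}\right),\\
(\cN_a^{-1}\Psi)(\zeta)&=\frac{b^{1-n}}{\sigma_{n-1}}\,
\Psi\left(\frac{(b\zeta',\ \zeta_{n+1})}{|(b\zeta',\ \zeta_{n+1})|}\right).
\end{align*}
\end{theorem}

\begin{proof}
By the intersecting chords theorem, $\eta_*-A=-\kappa(\eta-A)$ with
$\kappa=(1-a^2)/|\eta-A|^2$. The chord is orthogonal to $\eta+\eta_*$, so
\[
1-A\cdot\eta_*=(\eta_*-A)\cdot\eta_*=\kappa\,(\eta-A)\cdot\eta
=\kappa\,(1-A\cdot\eta).
\]
Since $\kappa^{n-1}=1/\rho(\eta)$, formula \eqref{H} yields
\[
H_f(\eta-A)=\frac{f(\eta)}{1-A\cdot\eta},\qquad
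H_f(A-\eta)=\frac{f(\eta_*)/\rho(\eta)}{1-A\cdot\eta}.
\]
So $f\in X_+$ means that $H_f$ is even, and $f\in X_-$ means that $H_f$ is
odd. By \eqref{HM}, $\cM_a$ maps $X_+$ and $X_-$ onto the even and the odd
functions in $X$. It remains to use Theorem \ref{thF} and (F). The formulas
for $\cM_a^{-1}$ and $\cN_a^{-1}$ are read off from the definitions and
\eqref{two}.
\end{proof}

\begin{remark}
The same proof gives the factorization of \cite{AR,Ag} for planes $A+E$,
where $E$ is a linear subspace of dimension $k$, $2\le k\le n$. Replace $n$
by $k$ in \eqref{H}. The center $c$ of the slice is now the projection of $A$
onto $E^\perp$, its radius is $r=\sqrt{1-|c|^2}$, and again
$\delta=(1-A\cdot\eta)/r$. As $|L^{-1}z|^2=|z|^2+(A\cdot z)^2/b^2$, the map
$L^{-1}$ multiplies $k$-volumes in $E$ by $(1+|A-c|^2/b^2)^{1/2}=r/b$. Hence
\[
\int_{\sn\cap(A+E)}f\,dS=b^{k-1}\int_{\sn\cap L^{-1}E}
\frac{f(\mu^{-1}(y))}{(1+ay_{n+1})^{k-1}}\,dS(y).
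\]
\end{remark}

\section{Truncated Slices via the Radon Transform}

Now let $-1<a\le1$ and $h=1+a$. We extend a function $f$ on $\sn_a$ by zero
to $\sn$. Then $\cS_af=\cF_af$, and $H_f(z)=0$ for $z_{n+1}\ge0$.

\subsection{Factorization}
For $x\in\R^n$, let $\eta=\pi(x)$ be the point where the ray from $A$
through $x-e$ meets $\sn_a$. The map $\pi:\R^n\to\sn_a$ is a bijection, and
comparison of the last coordinates gives
\begin{equation}\label{proj}
x-he=\frac h{a-\eta_{n+1}}\,(\eta-A).
\end{equation}
The operators of \cite{Ru18} are
\begin{align*}
(\cU_af)(x)&=\frac{(a-\eta_{n+1})^n}{h^{n-1}(1-a\eta_{n+1})}\,f(\eta),
&&\eta=\pi(x),\\
(\cV_a\Phi)(\xi)&=\frac r{|\xi'|}\,\Phi(\theta,t),
&&\theta=\frac{\xi'}{|\xi'|},\quad t=\frac{h\,\xi_{n+1}}{|\xi'|}.
\end{align*}

\begin{theorem}\label{thS}
Let $-1<a\le1$. The equality
\[
(\cS_af)(\xi)=(\cV_aR\,\cU_af)(\xi)
\]
holds for every $\xi\in\sn\setminus\{\pm e\}$ if $f$ is nonnegative or
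bounded. It holds for almost every $\xi$, with absolutely convergent
integrals, if
\begin{equation}\label{class}
\int_{\sn_a}\frac{|f(\eta)|}{|\eta-A|}\,dS(\eta)<\infty .
\end{equation}
For $|a|<1$ this condition means $f\in L^1(\sn_a)$, and for $a=1$ it means
$(1-\eta_{n+1})^{-1/2}f\in L^1(\sn)$.
\end{theorem}

\begin{proof}
By \eqref{H} and \eqref{proj},
\begin{equation}\label{HU}
H_f(x-he)=h^{-1}(\cU_af)(x).
\end{equation}
The plane $z_{n+1}=-h$ cuts $E=\xi^\perp$ in
$\Sigma=\{x-he:\ x\in\R^n,\ x\cdot\theta=t\}$. This hyperplane of $E$ meets
each ray in $E\cap\{z_{n+1}<0\}$ once, and its distance from the origin is
$\delta=\sqrt{t^2+h^2}=h/|\xi'|$. Hence \eqref{conef} and \eqref{section}
give
\[
\sigma_{n-1}(\cF H_f)(\xi)=\frac1{|\xi'|}\,(R\,\cU_af)(\theta,t).
\]
Multiply by $r$ and use \eqref{slice}. Absolute convergence almost everywhere
follows from \eqref{norm} and (F). Finally, $|\eta-A|$ lies between two
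positive constants if $|a|<1$, and equals $\sqrt{2(1-\eta_{n+1})}$ if $a=1$.
\end{proof}

\begin{example}
For $a=0$ we have $r=1$, and $\pi$ is the gnomonic projection. For $a=1$ we
have $r=|\xi'|$, and $\pi$ is the stereographic projection. In these cases
\[
(\cU_0f)(x)=\frac{f(\pi(x))}{(1+|x|^2)^{n/2}},\qquad
(\cU_1f)(x)=\frac{f(\pi(x))}{(1+|x|^2/4)^{n-1}} .
\]
\end{example}

\subsection{Inversion}
The map $\xi\mapsto(\theta,t)$ is a diffeomorphism of
$\sn\setminus\{\pm e\}$ onto $\snm\times\R$. Solving the definitions of
$\cU_a$ and $\cV_a$ for $f$ and $\Phi$, we find
\begin{align*}
(\cU_a^{-1}g)(\eta)&=\frac{h^{n-1}(1-a\eta_{n+1})}{(a-\eta_{n+1})^n}\,
g\left(\frac{h\,\eta'}{a-\eta_{n+1}}\right),\\
(\cV_a^{-1}\Psi)(\theta,t)&=\sqrt{\frac h{(1-a)t^2+h}}\;
\Psi\left(\frac{h\theta+te}{\sqrt{t^2+h^2}}\right).
\end{align*}
Since $\cS_af$ is even, it is enough to know it for $\xi_{n+1}\ge0$.

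\begin{theorem}\label{thI}
Let $1\le p<n/(n-1)$, and suppose that
\[
\begin{aligned}
(a-\eta_{n+1})^{n-(n+1)/p}f&\in L^p(\sn_a)&&\text{if }|a|<1,\\
(1-\eta_{n+1})^{n-1-n/p}f&\in L^p(\sn)&&\text{if }a=1.
\end{aligned}
\]
Then $\cS_af$ converges absolutely almost everywhere, and
\[
f=\cU_a^{-1}R^{-1}\cV_a^{-1}\cS_af .
\]
\end{theorem}

\begin{proof}
The function $|H_f(z)|^p\,|z_{n+1}|^{np-n-1}$, taken to be zero for
$z_{n+1}\ge0$, is homogeneous of degree $-(n+1)$. Apply Lemma \ref{cone} in
$\R^{n+1}$ to the plane $z_{n+1}=-h$, where $\delta=h$, and to $\sn_a-A$,
where $\delta=1-a\eta_{n+1}$. By \eqref{HU},
\[
h^{np-n-p}\int_{\R^n}|\cU_af|^p\,dx
=\int_{\sn_a}|f(\eta)|^p\,
\frac{(a-\eta_{n+1})^{np-n-1}}{(1-a\eta_{n+1})^{p-1}}\,dS(\eta).
\]
In both cases the hypothesis says that the right side is finite. Thus
$\cU_af\in L^p(\R^n)$, and the result follows from Theorem \ref{thS} and (R).
\end{proof}

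\begin{remark}
Lemma \ref{key} also inverts $\cS_a$ on the whole class \eqref{class}. For
such $f$, the restriction of $H_f$ to $\sn$ is integrable and vanishes on the
upper hemisphere. On the lower hemisphere it is therefore twice its even
part, and this even part is $\cF^{-1}\cF H_f$. By \eqref{H} and
\eqref{slice}, for almost all $\eta\in\sn_a$,
\[
f(\eta)=\frac{2\,(1-A\cdot\eta)}{\sigma_{n-1}\,|\eta-A|^n}\,
\Big(\cF^{-1}\frac{\cS_af}{r}\Big)\left(\frac{\eta-A}{|\eta-A|}\right).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} A. Abouelaz and R. Daher, \emph{Sur la transformation de Radon
de la sph\`ere $S^d$}, Bull. Soc. Math. France \textbf{121} (1993), 353--382.

\bibitem{Ag} M. Agranovsky, \emph{Injectivity of pairs of non-central Funk
transforms}, arXiv:1912.05485.

\bibitem{AR} M. Agranovsky and B. Rubin, \emph{Non-geodesic spherical Funk
transforms with one and two centers}, Oper. Theory Adv. Appl. \textbf{279}
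(2020), 29--52.

\bibitem{Fu} P. Funk, \emph{\"Uber Fl\"achen mit lauter geschlossenen
geod\"atischen Linien}, Math. Ann. \textbf{74} (1913), 278--300.

\bibitem{Ga} R. J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge
University Press, 2006.

\bibitem{GGG} I. M. Gelfand, S. G. Gindikin, and M. I. Graev, \emph{Selected
Topics in Integral Geometry}, Amer. Math. Soc., 2003.

\bibitem{GRS} S. Gindikin, J. Reeds, and L. Shepp, \emph{Spherical tomography
and spherical integral geometry}, Lectures in Appl. Math. \textbf{30}, Amer.
Math. Soc., 1994, 83--92.

\bibitem{H} S. Helgason, \emph{Integral Geometry and Radon Transforms},
Springer, 2011.

\bibitem{Ku94} \'A. Kurusa, \emph{Support theorems for totally geodesic Radon
transforms on constant curvature spaces}, Proc. Amer. Math. Soc. \textbf{122}
(1994), 429--435.

\bibitem{Ku22} \'A. Kurusa, \emph{Support theorems for Funk-type isodistant
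Radon transforms on constant curvature spaces}, Ann. Mat. Pura Appl.
\textbf{201} (2022).

\bibitem{Lu} E. Lutwak, \emph{Intersection bodies and dual mixed volumes},
Adv. Math. \textbf{71} (1988), 232--261.

\bibitem{P} V. Palamodov, \emph{Reconstructive Integral Geometry},
Birkh\"auser, 2004.

\bibitem{Q} M. Quellmalz, \emph{A generalization of the Funk--Radon
transform}, Inverse Problems \textbf{33} (2017), 035016.

\bibitem{Q1} M. Quellmalz, \emph{The Funk--Radon transform for hyperplane
sections through a common point}, arXiv:1810.08105.

\bibitem{Ru15} B. Rubin, \emph{Introduction to Radon Transforms: With
Elements of Fractional Calculus and Harmonic Analysis}, Cambridge University
Press, 2015.

\bibitem{Ru18} B. Rubin, \emph{Reconstruction of functions on the sphere from
their integrals over hyperplane sections}, arXiv:1810.09017.

\bibitem{Ru21} B. Rubin, \emph{On the spherical slice transform},
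arXiv:2101.06783.

\bibitem{Sa16} Y. Salman, \emph{An inversion formula for the spherical
transform in $S^2$ for a special family of circles of integration}, Anal.
Math. Phys. \textbf{6} (2016), 43--58.

\bibitem{Sa17} Y. Salman, \emph{Recovering functions defined on the unit
sphere by integration on a special family of sub-spheres}, Anal. Math. Phys.
\textbf{7} (2017), 165--185.

\end{thebibliography}

\end{document}
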